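\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}

\title{\bfseries Single-Peaked Response Times\\ under Uncertain Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In optimal sequential sampling with two equally likely states, expected response time is single-peaked in the noise-to-signal ratio (Gon\c{c}alves, 2024). When the strength of the evidence is itself unknown, only non-monotonicity had been established. This paper proves strict single-peakedness for every normal prior, both in the model of Chernoff and of Fudenberg, Strack, and Strzalecki and under a fixed reward for choosing correctly. The result holds for all stakes that are a non-negative power of the strength of the evidence, and for a family of priors running from the normal towards the two-point distribution. It cannot hold for all priors: symmetric unimodal priors can produce any number of peaks. With two states, a short argument gives strict single-peakedness for all priors and payoffs and for a class of belief processes.
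\end{abstract}

\section{Introduction}

A quick decision may mean that the problem was easy, or that it was too hard to be worth thinking about. How much an analyst can still learn from response times depends on what happens between these extremes. If expected response time rises and then falls with complexity, each positive value is consistent with at most two levels of complexity. If it can rise and fall repeatedly, even this is lost.

Gon\c{c}alves (2024, Theorem 2) shows that expected response time is quasi-concave and non-monotone in the noise-to-signal ratio when the decision-maker stops optimally and the drift of the evidence takes two equally likely values.\footnote{We refer to the revised version of arXiv:2403.11240, whose appendices treat general diffusions and related models.} In that model she knows exactly how hard her problem is. For a decision-maker who is unsure about the size of the drift as well as its sign, the same paper proves that expected response time vanishes at both extremes (Appendices B.3 and C.1), and leaves its shape in between undetermined. The leading case is the model with a normal prior, due to Chernoff (1961) and brought to the study of choice by Drugowitsch et al.\ (2012) and Fudenberg, Strack, and Strzalecki (2018). Its stopping thresholds vary over time and have no known closed form.\footnote{Bather (1962) studies further loss functions, and Breakwell and Chernoff (1964) obtain asymptotic expansions of the thresholds. Zhitlukhin and Muravlev (2013) and Ekstr\"om and Vaicenavicius (2015) derive integral equations for them, the latter for general priors. We know of no earlier result on the number of peaks of the expected stopping time in these models.}

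This paper has three results. First, Theorem \ref{thm:uncertain} proves that expected response time is strictly single-peaked in this model, whatever the prior mean and variance. The theorem also covers a fixed reward for correct choices, all other power stakes, and a larger conjugate family of priors. It further shows that response time is strictly concave in the variance of the noise up to the peak.

Second, Proposition \ref{prop:peaks} shows that some restriction on the prior is necessary. Mixtures of centred normal distributions can generate arbitrarily many peaks, separated by arbitrarily deep troughs.

Third, Theorem \ref{thm:known} returns to two states. It gives strict single-peakedness for every prior, all payoffs, and every belief process in a class defined by one concavity condition. It contains the response-time part of Gon\c{c}alves's theorem as a special case.

To prove the main theorem, we observe that the expected stopping time solves a Stefan problem in which the logarithm of the cost plays the role of time. We then show that a new region where response time is convex in the cost cannot appear at the free boundary. Several ingredients have a long history. The reduction by scaling is Chernoff's, and the link between optimal stopping and Stefan problems is developed by van Moerbeke (1976). Friedman and Jensen (1977) and Ekstr\"om (2004) establish the shape of free boundaries by applying the maximum principle to combinations of derivatives. Following sign regions back in time is the method of Sturm, as in Matano (1982). The new steps are a bound on the speed of the boundary (Lemma \ref{lem:speed}), an inequality on the boundary (Lemma \ref{lem:boundary}), and their use to control every prior mean at once (Lemma \ref{lem:sign}).

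Section \ref{sec:setup} describes the model. Sections \ref{sec:uncertain} and \ref{sec:known} treat uncertain and known complexity, and Section \ref{sec:final} lists what remains open. Appendix \ref{app:proofs} contains the proofs, and Appendix \ref{app:technical} the auxiliary results they use.

\section{Setup and Problem Complexity}\label{sec:setup}

\subsection{Setup}

\paragraph{Sequential Sampling.}
A decision-maker must choose between alternatives $a$ and $b$, whose payoffs $u(a,\theta)$ and $u(b,\theta)$ depend on an unknown $\theta\in\R$. At a cost $c>0$ per unit of time she observes
\[
X_t=\theta\kappa^{-1}t+B_t,
\]
where $B$ is a standard Brownian motion independent of $\theta$. She knows $\kappa>0$ and selects a stopping time $\tau$ of the filtration $\mathcal F^X$ to maximise
\[
\E\Big[\max_{i\in\{a,b\}}\E[u(i,\theta)\mid\mathcal F^X_\tau]-c\tau\Big].
\]
We write $T(\kappa)$ for the expectation of the earliest optimal stopping time.

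\paragraph{Single-Peakedness.}
We call $T$ \emph{strictly single-peaked} if there are $0<\kappa^*<\overline\kappa\le\infty$ with the following properties. The function $T$ is zero on $[\overline\kappa,\infty)$. It is positive and $\mathcal C^2$ on $(0,\overline\kappa)$ and tends to zero at both ends of this interval. Finally, $T'>0$ on $(0,\kappa^*)$ and $T'<0$ on $(\kappa^*,\overline\kappa)$.

\subsection{Known and Uncertain Complexity}

Following Gon\c{c}alves (2024), we call $\kappa$ problem complexity. The realised noise-to-signal ratio is $\kappa/|\theta|$. It is known if $\theta\in\{-1,1\}$. Otherwise it is uncertain, and $\kappa$ scales its distribution.

For uncertain complexity, we consider prior densities and payoffs of the form
\begin{equation}\label{eq:model}
\text{const}\cdot|\theta|^{\alpha}\exp\Big(-\frac{(\theta-m_0)^2}{2\sigma_0^2}\Big),
\qquad
u(a,\theta)=-u(b,\theta)=\sign(\theta)|\theta|^\beta,
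\end{equation}
with $\alpha,\beta\ge0$, $m_0\in\R$, and $\sigma_0>0$. The prior is normal when $\alpha=0$. In that case $\beta=1$ gives the model of Chernoff and of Fudenberg, Strack, and Strzalecki, and $\beta=0$ gives a fixed reward for choosing correctly. As $\alpha\to\infty$ with $\sigma_0^2=1/\alpha$ and $\alpha m_0$ fixed, the prior converges to a distribution on $\{-1,1\}$.

\section{Speed and Accuracy under Uncertain Complexity}\label{sec:uncertain}

\subsection{Characterising Optimal Stopping}

Measure $\theta$ in units of $\sigma_0$, time in units of $\kappa^2/\sigma_0^2$, and payoffs in units of $\sigma_0^\beta$. The evidence becomes $X_t=\theta t+B_t$, and the prior becomes $\nu_z$ with $z=m_0/\sigma_0$, where
\[
\nu_z(\dd\theta):=H(z)^{-1}|\theta|^\alpha e^{z\theta-\theta^2/2}\dd\theta
\]
and $H$ is the normalising constant. The flow cost becomes $C=e^{-\lambda}:=c\kappa^2\sigma_0^{-2-\beta}$. Let $V(\lambda,z)$ be the value of this problem and $S(\lambda,z)$ the expectation of its earliest optimal stopping time. Then
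\begin{equation}\label{eq:T}
T(\kappa)=c^{-1}\sigma_0^\beta\, C\,S(-\ln C,\,m_0/\sigma_0).
\end{equation}

Put $s:=\ln(1+t)$ and $Z_s:=(z+X_t)/\sqrt{1+t}$. By Bayes' rule, the posterior law of $\sqrt{1+t}\,\theta$ is $\nu_{Z_s}$. After rescaling, the problem that remains at time $t$ is therefore the original one with parameters $(\lambda-\gamma s,Z_s)$, where $\gamma:=1+\beta/2\ge1$. In terms of an innovation Brownian motion $\tilde B$,
\[
\dd Z_s=\mu(Z_s)\dd s+\dd\tilde B_s,\qquad \mu(z):=H'(z)/H(z)-z/2 .
\]
We write $\M f:=\frac12f_{zz}+\mu f_z+f$ and use a dot for $\dd/\dd\lambda$.

\begin{proposition}\label{prop:stefan}
In model \eqref{eq:model}, the following hold.
\begin{enumerate}
\item[(1)] The continuation region is $\{|z|<R(\lambda)\}$, where $R:\R\to(0,\infty)$ is a smooth bijection with $\dot R>0$.
\item[(2)] The function $S$ is even in $z$, smooth on $\{|z|\le R(\lambda)\}$, and satisfies there
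\begin{equation}\label{eq:stefan}
\gamma S_\lambda=\M S+1,\qquad S(\lambda,R)=0,\qquad S_z(\lambda,R)=-2\dot R .
\end{equation}
\item[(3)] As $\lambda\to-\infty$, we have $\dot R=R+O(R^3)$ and, uniformly in $|z|\le R$,
\[
S=R^2-z^2+O(R^4),\qquad S_\lambda=2R^2+O(R^4),\qquad S_{\lambda\lambda}=4R^2+O(R^4).
\]
\end{enumerate}
\end{proposition}

\subsection{Comparative Statics in Problem Complexity}

\begin{theorem}\label{thm:uncertain}
In model \eqref{eq:model}, for all $\alpha,\beta\ge0$, $m_0\in\R$, and $\sigma_0,c>0$, (1) the expected stopping time $T$ is strictly single-peaked in $\kappa$, with $\overline\kappa=\infty$ if and only if $m_0=0$; and (2) its second derivative with respect to $\kappa^2$ is negative for $0<\kappa\le\kappa^*$.
\end{theorem}

When $\alpha=0$ and $\beta=1$, a subsidy to one alternative amounts to a shift of $m_0$. The theorem therefore also covers arbitrary subsidies in that model.

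To see how the proof works, define
\begin{equation}\label{eq:zeta}
\zeta:=S_\lambda-S=-\partial_C(CS),\qquad y:=\zeta_\lambda=C\,\partial_C^2(CS).
\end{equation}
Response time falls with complexity where $\zeta>0$, and is convex in $\kappa^2$ where $y>0$. We show that, in the continuation region,
\begin{equation}\label{eq:key}
\zeta\le0\quad\Longrightarrow\quad y<0 .
\end{equation}
Every critical point of $T$ is then a strict local maximum, so there is only one.

For very complex problems, $y$ is positive throughout the continuation region. As the problem becomes simpler, the maximum principle prevents a new region with $y>0$ from forming in the interior. The main work is to prevent one from forming at the stopping threshold. Once this is done, convexity at some $(\lambda,z)$ forces weak convexity at every more balanced prior and, at the symmetric prior, in every more complex problem. Integrating along these two directions gives $\zeta(\lambda,z)>0$.

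Accuracy is non-increasing in $\kappa$ throughout model \eqref{eq:model}, by the argument of Gon\c{c}alves (2024, Appendix C.1). The decision-maker picks the more probable sign of $\theta$, the posterior probability of that sign is a bounded submartingale, and in normalised time she stops earlier on every path when $C$ is higher.

\subsection{Multiple Peaks under Other Priors}

Symmetry, smoothness, and unimodality of the prior do not suffice for a single peak.

\begin{proposition}\label{prop:peaks}
Let $u(a,\theta)=-u(b,\theta)=\sign(\theta)$. For every $n\ge2$ and $M>1$, there are a prior that is a mixture of $n$ centred normal distributions and complexity levels $\kappa_1<\kappa_1'<\kappa_2<\dots<\kappa_{n-1}'<\kappa_n$ such that
\[
\min_j T(\kappa_j)>M\max_jT(\kappa'_j).
\]
\end{proposition}

The components of the mixture have very different scales. As $\kappa$ falls, they become worth resolving one after another, and each contributes its own peak.

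\section{Speed and Accuracy under Known Complexity}\label{sec:known}

\subsection{Comparative Statics for All Priors and Payoffs}

Now let $\theta\in\{-1,1\}$, with $a$ strictly better in state $1$ and $b$ strictly better in state $-1$. Let $p_t$ be the posterior probability of state $1$. Up to an affine function of $p$, the payoff from stopping is $\delta(p-\tilde p)^+$ for some $\delta>0$ and $\tilde p\in(0,1)$. We allow any belief process
\[
\dd p_t=\kappa^{-1}\sigma(p_t)\dd\tilde B_t ,
\]
absorbed at $0$ and $1$, where $\sigma:(0,1)\to(0,\infty)$ is $\mathcal C^1$ and $\int\sigma^{-2}$ diverges at both endpoints. The evidence process of Section \ref{sec:setup} has $\sigma(p)=2p(1-p)$, which satisfies the hypothesis of the next result.

\begin{theorem}\label{thm:known}
Suppose $\sigma^{2/3}$ is concave. For all $p_0,\tilde p\in(0,1)$ and $\delta,c>0$, (1) $T$ is strictly single-peaked in $\kappa$, with $\overline\kappa=\infty$ if and only if $p_0=\tilde p$; and (2) its second derivative with respect to $\kappa^2$ is negative for $0<\kappa\le\kappa^*$.
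\end{theorem}

Gon\c{c}alves (2024) states quasi-concavity for $\sigma(p)=2p(1-p)$ and $p_0=1/2$, and indicates that the choice of prior is inessential. His proof rests on the convexity of a closed-form expression, for which the algebra is omitted. Ours establishes \eqref{eq:key} directly, through a bound of the kind used to prove Pinsker-type inequalities (Gilardoni, 2010).

\subsection{Related Models}

\paragraph{Costly Information Acquisition.}
Let $D''=2/\sigma^2$. The proof treats $cT$ as the optimal expenditure in a static problem where a random posterior $p$ costs $c\kappa^2(\E[D(p)]-D(p_0))$, as in Morris and Strack (2019). Mutual information corresponds to $\sigma^2=2p(1-p)$, for which $\sigma^{2/3}$ is concave. Hence, with two states and two actions, a rationally inattentive agent's spending on information is strictly single-peaked in its unit price.

\paragraph{Accuracy with Unequal Priors.}
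Monotonicity of accuracy does not extend to all priors and payoffs. Let $\tilde p<1/2$, take $\kappa$ so large that the optimal thresholds satisfy $\underline p<\tilde p<\overline p<1/2$, and let $p_0\in(\underline p,\tilde p)$. Accuracy is then
\[
1-p_0-(1-2\overline p)\,\frac{p_0-\underline p}{\overline p-\underline p}<1-p_0 .
\]
For all sufficiently large $\kappa$, the decision-maker chooses $b$ at once and accuracy equals $1-p_0$.

\section{Final Remarks}\label{sec:final}

The inverse-$U$ relation between response time and complexity survives in the standard models of uncertain complexity, but can fail when that uncertainty is spread over well-separated scales. We have not settled two intermediate cases. One is whether every even log-concave prior gives a single peak. The other is whether Theorem \ref{thm:uncertain} survives when the losses from the two kinds of error are multiplied by different constants. Our proof uses the scaling property of \eqref{eq:model} and the symmetry of the continuation region, and each of these extensions gives up one of them.

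\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bather, J. A. (1962). Bayes procedures for deciding the sign of a normal mean. \emph{Proceedings of the Cambridge Philosophical Society} 58.

Breakwell, J., and H. Chernoff (1964). Sequential tests for the mean of a normal distribution II (large $t$). \emph{Annals of Mathematical Statistics} 35.

Chernoff, H. (1961). Sequential tests for the mean of a normal distribution. \emph{Proceedings of the Fourth Berkeley Symposium} 1.

Drugowitsch, J., R. Moreno-Bote, A. Churchland, M. Shadlen, and A. Pouget (2012). The cost of accumulating evidence in perceptual decision making. \emph{Journal of Neuroscience} 32.

Ekstr\"om, E. (2004). Convexity of the optimal stopping boundary for the American put option. \emph{Journal of Mathematical Analysis and Applications} 299.

Ekstr\"om, E., and J. Vaicenavicius (2015). Bayesian sequential testing of the drift of a Brownian motion. \emph{ESAIM: Probability and Statistics} 19.

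Friedman, A., and R. Jensen (1977). Convexity of the free boundary in the Stefan problem and in the dam problem. \emph{Archive for Rational Mechanics and Analysis} 67.

Fudenberg, D., P. Strack, and T. Strzalecki (2018). Speed, accuracy, and the optimal timing of choices. \emph{American Economic Review} 108.

Gilardoni, G. L. (2010). On Pinsker's and Vajda's type inequalities for Csisz\'ar's $f$-divergences. \emph{IEEE Transactions on Information Theory} 56.

Gon\c{c}alves, D. (2024). Speed, accuracy, and complexity. arXiv:2403.11240.

Ladyzhenskaya, O., V. Solonnikov, and N. Ural'tseva (1968). \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society.

Matano, H. (1982). Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. \emph{Journal of the Faculty of Science, University of Tokyo} 29.

Morris, S., and P. Strack (2019). The Wald problem and the relation of sequential sampling and ex-ante information costs. Working paper.

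Peskir, G., and A. Shiryaev (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.

Schaeffer, D. G. (1976). A new proof of the infinite differentiability of the free boundary in the Stefan problem. \emph{Journal of Differential Equations} 20.

van Moerbeke, P. (1976). On optimal stopping and free boundary problems. \emph{Archive for Rational Mechanics and Analysis} 60.

Zhitlukhin, M., and A. Muravlev (2013). On Chernoff's hypotheses testing problem for the drift of a Brownian motion. \emph{Theory of Probability and Its Applications} 57.
\par\endgroup

\appendix
\section{Proofs of the Main Results}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:stefan}}

The standard facts (F1)--(F3) used below are stated in Appendix \ref{app:technical}.

The drift $\mu$ is odd and analytic. Integration by parts gives $H''=zH'+(\alpha+1)H$, and so $\mu'=\alpha+\frac12+\frac14z^2-\mu^2$. Comparison with $z/2$, which is the solution for $\alpha=0$, gives $\mu\ge z/2$ for $z\ge0$. With $\omega(z):=\exp(2\int_0^z\mu)$, we also have $(\omega\mu')'=\omega z/2$ and $\mu'(0)>0$. Hence
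\begin{equation}\label{eq:mu}
\mu(z)\ge z/2\quad\text{and}\quad 0<\mu'(z)\le\alpha+\tfrac12\qquad\text{for }z\ge0 .
\end{equation}

\paragraph{Step 1: The value function.}
Let $g(z):=\int\sign(\theta)|\theta|^\beta\dd\nu_z$ and $h(z):=\int|\theta|^\beta\dd\nu_z$. The function $g$ is smooth, odd, and positive for $z>0$, with $g'(0)>0$. The payoff from stopping is the absolute value of the $L^2$-bounded martingale $e^{-\beta s/2}g(Z_s)$. In particular, $\frac12g''+\mu g'=\frac\beta2g$. The function $U:=V-|g|$ is even in $z$ and satisfies
\[
0\le U\le h-|g|=2\int_{\theta<0}|\theta|^\beta\dd\nu_{|z|}.
\]
The right-hand side is at most $h(0)$ and tends to zero as $|z|\to\infty$.

Imposing a deadline $s$ lowers the value by at most $h(z)-\E|e^{-\beta s/2}g(Z_s)|$. This bound decreases to zero as $s\to\infty$, locally uniformly in $z$ by Dini's theorem. The values with a deadline are continuous, since $\mu$ is Lipschitz and $g$ has polynomial growth. Thus $V$ is continuous. Stopping at a late fixed time also shows that $V\to h>|g|$ as $\lambda\to\infty$.

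By (F1), the earliest optimal stopping time, on the clock $s$, is the first time $s^*$ at which $U(\lambda-\gamma s,Z_s)=0$. On $\{U>0\}$ the function $V$ is smooth and
\begin{equation}\label{eq:V}
\gamma V_\lambda=\tfrac12V_{zz}+\mu V_z-\tfrac\beta2V-e^{-\lambda}.
\end{equation}
We have $S=\E[e^{s^*}]-1\le e^\lambda h$. As a function of $C$, the value is convex and non-increasing, and $-S$ is a subgradient. Therefore
\begin{equation}\label{eq:envelope}
U(\lambda,z)-U(\lambda',z)=\int_{\lambda'}^\lambda e^{-l}S(l,z)\dd l .
\end{equation}
On $\{U>0\}$ we have $S=e^\lambda V_\lambda$, and differentiating \eqref{eq:V} gives $\gamma S_\lambda=\M S+1$.

\paragraph{Step 2: The continuation region.}
The function $V(\lambda,\cdot)$ cannot have a convex kink at a stopping point. Indeed, continuing for a short time $s$, or until leaving a fixed neighbourhood, would gain an amount of order $\sqrt s$. It would lose only $O(s)$, because $V$ is locally Lipschitz in $\lambda$ by \eqref{eq:envelope}. Applied to the kink of $|g|$, this argument gives $U(\lambda,0)>0$.

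Where $z>0$ and $U>0$, equation \eqref{eq:V} reads
\begin{equation}\label{eq:U}
(\omega U_z)_z=\omega\,[2e^{-\lambda}(1+\gamma S)+\beta U]\ge2e^{-\lambda}\omega .
\end{equation}
So $U(\lambda,\cdot)$ has no positive local maximum on $(0,\infty)$. As it vanishes at infinity, it is non-increasing there, and $\{U>0\}=\{|z|<R(\lambda)\}$ for some $R>0$. Since $\omega$ increases, \eqref{eq:U} gives $-U_z(\lambda,z)\ge2e^{-\lambda}(z'-z)$ for $0<z<z'<R$. Hence $R<\infty$ and
\begin{equation}\label{eq:nondeg}
U(\lambda,z)\ge e^{-\lambda}(R-z)^2\qquad(0\le z\le R).
\end{equation}
The absence of kinks gives $U_z(\lambda,R-)=0$. The function $R$ is non-decreasing by \eqref{eq:envelope}. It tends to zero as $\lambda\to-\infty$, since $R^2\le e^\lambda h(0)$, and to infinity as $\lambda\to\infty$, since $V\to h$.

\paragraph{Step 3: Lipschitz continuity.}
Fix $\overline\lambda$ and let $K_0$ bound $S$ on $\{\lambda\le\overline\lambda\}$. For $\lambda\le\overline\lambda$, put $d:=R(\lambda)-z$ and $F:=K_1(2d_0d-d^2)$. For $d_0$ small and $K_1$ large, both depending only on $\overline\lambda$, we have $\M F+1\le0$ on $0\le d\le d_0$ and $F\ge K_0$ at $d=d_0$.

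Run the process until $s^*$ or until it leaves this strip. Then $e^s(1+S(\lambda-\gamma s,Z_s))$ is a uniformly integrable martingale and $e^s(1+F(Z_s))$ is a positive supermartingale. At the terminal time $S\le F$, because $R$ is monotone. Hence $S(\lambda,\cdot)\le F$ on the strip, and
\[
S(\lambda,z)\le K\,(R(\lambda)-z)\qquad(\lambda\le\overline\lambda,\ 0\le z\le R(\lambda))
\]
for some $K$. If $R^2\le1/2$, the same comparison on $[-R,R]$ gives $S\le2(R^2-z^2)$. So we may take $K=4R(\overline\lambda)$ when $R(\overline\lambda)^2\le1/2$.

For $\lambda'<\lambda\le\overline\lambda$, equations \eqref{eq:nondeg} and \eqref{eq:envelope} now give
\[
e^{-\lambda}(R(\lambda)-R(\lambda'))^2\le U(\lambda,R(\lambda'))\le Ke^{-\lambda'}(\lambda-\lambda')(R(\lambda)-R(\lambda')).
\]
Thus $R$ is locally Lipschitz and $S$ is continuous. Moreover, $q:=\dot R/R\le4$ almost everywhere on $\{R^2<1/2\}$.

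\paragraph{Step 4: The Stefan condition and smoothness.}
Put $\epsilon:=R^2$, $x:=z/R$, and $\Sigma:=S/\epsilon$, and change time by $\dd r=\dd\lambda/(\gamma\epsilon)$. Then $r\to-\infty$ as $\lambda\to-\infty$. The function $\Sigma$ vanishes at $x=\pm1$ and solves
\begin{equation}\label{eq:flat}
\Sigma_r-\tfrac12\Sigma_{xx}=1+\Psi,\qquad
\Psi:=\epsilon\Big[\Big(\frac{\mu(Rx)}{R}+\gamma qx\Big)\Sigma_x+(1-2\gamma q)\Sigma\Big].
\end{equation}
Here $\epsilon_r=2\gamma q\epsilon^2$, and $\mu(Rx)/R$ is a smooth function of $(\epsilon,x)$ up to $\epsilon=0$. The coefficients are locally bounded. By (F2), $\Sigma$ is locally in $W^{2,1}_p$ for every $p<\infty$ and $\Sigma_x$ is H\"older continuous, both up to $x=\pm1$.

Integrating \eqref{eq:U}, with $U_z(\lambda,0+)=-g'(0)$ and $U_z(\lambda,R)=0$, gives
\[
g'(0)=\int_0^R\omega\,[2e^{-\lambda}(1+\gamma S)+\beta U]\dd z .
\]
Differentiate in $\lambda$ and multiply by $e^\lambda$. Almost everywhere,
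\[
0=2\omega(R)\dot R+\int_0^R2\omega\,(\gamma S_\lambda-S-1)\dd z=\omega(R)\,[2\dot R+S_z(\lambda,R)].
\]
By continuity of $S_z$, the last condition in \eqref{eq:stefan} holds everywhere. Equivalently, $q=-\frac12\Sigma_x(r,1)$.

The coefficients of \eqref{eq:flat} are therefore H\"older continuous, and we can bootstrap as in Schaeffer (1976). If they have parabolic H\"older order $k$, then $\Sigma$ has order $k+2$ by (F2), so $q$ and the coefficients have order $k+1$. Hence $\Sigma$ and $R$ are smooth. Hopf's lemma gives $S_z(\lambda,R)<0$, so $\dot R>0$. This proves (1) and (2).

\paragraph{Step 5: Asymptotics.}
By Step 3, the quantities $\Sigma$, $q$, and $\epsilon$ stay bounded as $r\to-\infty$. The estimates in Step 4 are thus uniform on unit intervals of $r$, and all derivatives of $\Sigma$ stay bounded too.

Let $\phi:=\Sigma-(1-x^2)$ and let $\|\cdot\|$ be the norm of $\mathcal C^1[-1,1]$. Since $\phi_r-\frac12\phi_{xx}=\Psi$, fact (F3) gives
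\begin{equation}\label{eq:duhamel}
\|\partial_r^j\phi(r)\|\le K\sup_{r'\le r,\ |x|\le1}|\partial_r^j\Psi(r',x)|\qquad(j=0,1,2).
\end{equation}
Recall that $\epsilon$ increases in $r$. The case $j=0$ gives $\|\phi\|=O(\epsilon)$, and so $q=1+O(\epsilon)$. Next, $\Psi_r=O(\epsilon^2+\epsilon\|\phi_r\|)$. Starting from boundedness and applying \eqref{eq:duhamel} twice gives $\|\phi_r\|=O(\epsilon^2)$. It follows that $q_r=O(\epsilon^2)$, $\epsilon_{rr}=O(\epsilon^3)$, and $\Psi_{rr}=O(\epsilon^3+\epsilon\|\phi_{rr}\|)$. Three applications of \eqref{eq:duhamel} give $\|\phi_{rr}\|=O(\epsilon^3)$.

At fixed $x$ we have $\partial_\lambda=(\gamma\epsilon)^{-1}\partial_r$. Hence $\|\phi_\lambda\|$, $\|\phi_{\lambda\lambda}\|$, and $\dot q$ are $O(\epsilon)$, as is $\phi_{xx}=2(\phi_r-\Psi)$. Finally, $S=\epsilon-z^2+\epsilon\phi$ and $\dot\epsilon=2q\epsilon$, and the $\lambda$-derivative at fixed $z$ acts on $\phi$ as $\partial_\lambda-qx\partial_x$. This gives (3). \qed

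\subsection{Proof of Theorem \ref{thm:uncertain}}

By evenness we work on $0\le z\le R(\lambda)$. Put $P:=S_\lambda$ and $N:=S_{\lambda\lambda}$, so that $\zeta=P-S$ and $y=N-P$. By \eqref{eq:stefan}, each of $P$, $y$, and $1-\zeta$ solves
\begin{equation}\label{eq:hom}
\gamma f_\lambda=\M f .
\end{equation}
Proposition \ref{prop:stefan}(3) lets us fix $\lambda_0$ such that, for all $\lambda\le\lambda_0$,
\begin{equation}\label{eq:start}
y>0\ \text{ and }\ 0<\zeta<1\ \text{ on }[0,R],\qquad S_z<0<P_z\ \text{ on }(0,R].
\end{equation}
The last two inequalities follow from $(\omega S_z)_z=2\omega(\gamma P-S-1)$ and $(\omega P_z)_z=2\omega(\gamma N-P)$.

Define the following functions of $\lambda$:
\[
v:=\dot R,\qquad A:=2\gamma v^2,\qquad J:=2\mu(R)v,\qquad E:=A+J .
\]
At $z=R$ we have
\begin{equation}\label{eq:bdry}
\begin{gathered}
S_z=-2v,\qquad P=2v^2,\qquad S_{zz}=2(E-1),\\
P_z=-2\dot v-2v(E-1),\qquad N=6v\dot v+2v^2(E-1).
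\end{gathered}
\end{equation}
The second identity comes from differentiating $S=0$ along the boundary, and the third from the equation for $S$. The fourth and fifth come from differentiating the first and second along the boundary.

We first bound the speed of the boundary.

\begin{lemma}\label{lem:speed}
For every $\lambda$, we have $A<1$, and $\zeta\le1$ on $[0,R]$.
\end{lemma}

\begin{proof}
Let
\[
\xi:=\sqrt{2\gamma}\,R,\qquad \overline v:=\frac{\tanh\xi}{\sqrt{2\gamma}},\qquad k:=2\mu(R)\overline v,\qquad W:=P_z-kS_z .
\]
By \eqref{eq:mu}, $k$ is a positive increasing function of $\lambda$. Both $S_z$ and $P_z$ solve $\gamma f_\lambda=\M f+\mu'f$ and vanish at $z=0$. The maximum principle, with \eqref{eq:start} and \eqref{eq:bdry}, gives $S_z\le0$. Hence
\[
\gamma W_\lambda-\M W-\mu'W=-\gamma\dot kS_z\ge0 .
\]
Moreover, $W(\lambda,0)=0$, and $W>0$ on $(0,R]$ for $\lambda\le\lambda_0$. At the boundary,
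\[
W(\lambda,R)=2v(1+k-E)-2\dot v,\qquad 1+k-E=1-2\gamma v^2+2\mu(R)(\overline v-v).
\]

Let $\lambda_1\le\infty$ be the first zero of $W(\lambda,R(\lambda))$. Regard $v$ as a function of $R$, so that $\dd v/\dd R=\dot v/v$, and note that $\dd\overline v/\dd R=1-2\gamma\overline v^2$. For $\lambda<\lambda_1$,
\[
\frac{\dd}{\dd R}(v-\overline v)<-\big[2\mu(R)+2\gamma(v+\overline v)\big](v-\overline v).
\]
Both $v$ and $\overline v$ tend to zero as $R\to0$. Integrating gives $v<\overline v$ for all finite $\lambda\le\lambda_1$.

Suppose $\lambda_1<\infty$. The maximum principle gives $W(\lambda_1,\cdot)\ge0$, so $W_z\le0$ at $(\lambda_1,R(\lambda_1))$. At that point $\dot v=v(1+k-E)$, and \eqref{eq:bdry} gives $N-kP=4v^2(1+k-E)$. The equations for $P$ and $S$ then yield
\[
\tfrac12W_z=\gamma(N-kP)-\mu W-P+k=4\gamma v^2(1+k-E)-2v^2+k .
\]
Since $v<\overline v$, we have $1+k-E\ge\sech^2\xi$. By \eqref{eq:mu}, $k\ge R\overline v\ge v^2R/\overline v=v^2\xi\coth\xi$. Therefore
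\[
\tfrac12W_z\ge v^2\,(4\sech^2\xi+\xi\coth\xi-2)>0
\]
by Lemma \ref{lem:elementary}, a contradiction.

So $v<\overline v$ for all $\lambda$, and $A<1$. The function $1-\zeta$ solves \eqref{eq:hom}, is positive at $\lambda_0$, and equals $1-A/\gamma>0$ at $z=\pm R$. It is non-negative by the maximum principle.
\end{proof}

The next lemma restricts how $y$ can change sign on the boundary. Define $\eta(\lambda):=y(\lambda,R(\lambda))/(2v^2)$.

\begin{lemma}\label{lem:boundary}
If $\eta(\lambda)=0$, then $2v\dot\eta(\lambda)+3y_z(\lambda,R)<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bdry}, for all $\lambda$,
\begin{equation}\label{eq:eta}
\dot v=\tfrac13v(\eta+2-E),\qquad P_z(\lambda,R)=-\tfrac23v(\eta+2E-1).
\end{equation}
At a zero of $\eta$, we have $N=P=2v^2$ on the boundary, and so
\begin{align*}
\dot E&=2\mu'v^2+\tfrac13(2A+J)(2-E),\\
P_{zz}&=2\gamma N-2P-2\mu P_z=2A-4v^2+\tfrac23J(2E-1).
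\end{align*}
Differentiate the second identity in \eqref{eq:eta} along the boundary, using $N_z=y_z+P_z$:
\[
y_z+P_z+vP_{zz}=-\tfrac29v(2-E)(2E-1)-\tfrac23v(\dot\eta+2\dot E).
\]
Multiplying by $9/(2v)$ and substituting gives
\begin{align*}
3\dot\eta+\frac{9y_z}{2v}
&=(2E-1)(1+E-3J)-2(2A+J)(2-E)-9A+(18-12\mu')v^2\\
&=8A^2-16A-1-2(A-J)^2+(18-12\mu')v^2 .
\end{align*}
Since $\mu'>0$ and $18v^2=9A/\gamma\le9A$, this is at most $8A^2-7A-1=(A-1)(8A+1)$. That is negative by Lemma \ref{lem:speed}.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\lambda_2>\lambda_0$, $0\le z_2\le R(\lambda_2)$, and $y(\lambda_2,z_2)>0$, then $\zeta(\lambda_2,z_2)\ge\zeta(\lambda_0,0)>0$.
\end{lemma}

\begin{proof}
Let $Q:=\{\lambda_0\le\lambda\le\lambda_2,\ 0\le z\le R(\lambda)\}$, a topological disc, and call $\{\lambda=\lambda_0\}$ its base. Components below are taken in $Q$. They are relatively open and path-connected.

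\emph{Step 1.} Let $\mathcal O$ be a component of $\{y>0\}$ or of $\{y<0\}$ that misses the base, and let $(\lambda',z')\in\mathcal O$. We claim that $\mathcal O$ contains a point $(l,R(l))$ with $l\le\lambda'$.

Replace $y$ by $-y$ if necessary. The maximum of $e^{-2\lambda}y$ on $\overline{\mathcal O}\cap\{\lambda\le\lambda'\}$ is positive, so it is attained in $\mathcal O$. If the maximiser had $z<R$, then $y_z=0$, $y_{zz}\le0$, and $y_\lambda\ge2y$ there; at $z=0$ this uses evenness. Equation \eqref{eq:hom} would give $2\gamma y\le y$, which is impossible.

\emph{Step 2.} Every component of $\{y>0\}$ meets the base.

Suppose $\mathcal O$ does not, and let $\lambda_1$ be the infimum of $\lambda$ on $\mathcal O$. By Step 1 there are points $(l_n,R(l_n))\in\mathcal O$ with $l_n\to\lambda_1$. Their limit is not in $\mathcal O$, for otherwise $\mathcal O$ would meet the base or contain points with $\lambda<\lambda_1$. Hence $\eta(\lambda_1)=0$ and $l_n>\lambda_1>\lambda_0$. Since $\eta(l_n)>0$, we get $\dot\eta(\lambda_1)\ge0$. Lemma \ref{lem:boundary} then gives $y_z(\lambda_1,R(\lambda_1))<0$.

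Choose $d_0>0$ small, and then $d_1>0$ small. On the set
\[
\{|\lambda-\lambda_1|\le d_1,\ R(\lambda)-d_0\le z\le R(\lambda)\}\subset Q
\]
we have $y_z<0$, and $y>0$ on its inner side $z=R(\lambda)-d_0$. For large $n$, the point $(l_n,R(l_n))$ is joined to the inner side by a segment on which $y>0$. So $\mathcal O$ contains the whole inner side, including points with $\lambda<\lambda_1$. This is a contradiction.

\emph{Step 3.} By Step 2 and \eqref{eq:start}, a path in $\{y>0\}$ joins $(\lambda_0,0)$ to $(\lambda_2,z_2)$. These two points split $\partial Q$ into two arcs. One is
\[
\Gamma:=([\lambda_0,\lambda_2]\times\{0\})\cup(\{\lambda_2\}\times[0,z_2]),
\]
and the other contains the side $z=R$. If $y<0$ somewhere on $\Gamma$, Step 1 gives a path in $\{y<0\}$ from that point to the side $z=R$. The endpoints of the two paths alternate around $\partial Q$, so the paths would meet. Hence $y\ge0$ on $\Gamma$.

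Since $\zeta_\lambda=y$, it follows that $\zeta(\lambda_2,0)\ge\zeta(\lambda_0,0)$. On $\{\lambda_2\}\times[0,z_2]$, equation \eqref{eq:hom} for $1-\zeta$ and Lemma \ref{lem:speed} give
\[
(\omega\zeta_z)_z=2\omega\,(\gamma y+1-\zeta)\ge0 .
\]
As $\zeta_z(\lambda_2,0)=0$, we conclude that $\zeta(\lambda_2,z_2)\ge\zeta(\lambda_2,0)$.
\end{proof}

We can now prove \eqref{eq:key}. Suppose $\zeta(\lambda,z)\le0$ with $|z|<R(\lambda)$. Then $\lambda>\lambda_0$, and $\zeta<\zeta(\lambda_0,0)$ near this point. By Lemma \ref{lem:sign}, $y\le0$ near it.

If $y(\lambda,z)=0$, the strong maximum principle makes $y(\lambda,\cdot)$ vanish on an interval. This function is analytic on $(-R,R)$, because
\[
(t,x)\mapsto t^{(1-\alpha)/2}H(x/\sqrt t)\,y(\lambda-\gamma\ln t,\,x/\sqrt t)
\]
solves the backward heat equation $f_t+\frac12f_{xx}=0$. Thus $y(\lambda,\cdot)\equiv0$, and \eqref{eq:hom} gives $y_\lambda(\lambda,\cdot)\equiv0$. Then $\eta=\dot\eta=y_z=0$ at the boundary, contrary to Lemma \ref{lem:boundary}. So $y(\lambda,z)<0$.

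For $z=m_0/\sigma_0$, we have $S>0$ exactly when $R(-\ln C)>|z|$. This defines an interval $(0,\overline C)$, with $\overline C=\infty$ if and only if $m_0=0$. The theorem follows from \eqref{eq:T} and Lemma \ref{lem:calculus}(2). \qed

\subsection{Proof of Proposition \ref{prop:peaks}}

Measure time in units of $\kappa^2$, so that $X_t=\theta t+B_t$ and the flow cost is $C=c\kappa^2$. Let $\theta=\varepsilon^{I}\theta_0$, where $\varepsilon\in(0,1)$, $\theta_0$ is standard normal, and $I$ is independent and uniform on $\{1,\dots,n\}$. Denote the value by $V(C)\in[0,1]$. By Lemma \ref{lem:calculus}(1), the integral of $cT$ with respect to $\ln C$ over an interval equals the fall in $V$ over that interval.

Let $V_0$ be the value under the standard normal prior. By Proposition \ref{prop:stefan}, $V_0(C)\le\max_{|z|\le R}|g(z)|\to0$ as $C\to\infty$. Revealing $I$ gives an upper bound on $V$. Stopping at a fixed time $t$ and following the sign of $X_t$ gives a lower bound:
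\[
\frac1n\sum_{i=1}^n\frac2\pi\arctan(\varepsilon^i\sqrt t)-Ct\ \le\ V(C)\ \le\ \frac1n\sum_{i=1}^nV_0(C\varepsilon^{-2i}).
\]
Fix $K\ge8n$ such that $V_0(K^2)\le1/(4n)$ and $\frac2\pi\arctan\sqrt K\ge1-1/(8n)$. Taking $t=K\varepsilon^{-2j}$ in the lower bound, we get
\[
V(K^{-2}\varepsilon^{2j})\ge\frac jn-\frac1{4n},\qquad V(K^2\varepsilon^{2j})\le\frac{j-1}n+\frac1{4n}\qquad(j=1,\dots,n).
\]
So each interval $[K^{-2}\varepsilon^{2j},K^2\varepsilon^{2j}]$ contains a point at which $cT\ge1/(8n\ln K)$.

For small $\varepsilon$ these intervals are disjoint, and the gaps between them have logarithmic length $\Lambda:=2\ln(1/\varepsilon)-4\ln K$. Since $V$ falls by at most one, each gap contains a point at which $cT\le1/\Lambda$. The constant $K$ does not depend on $\varepsilon$, so it suffices to take $\varepsilon$ small. \qed

\subsection{Proof of Theorem \ref{thm:known}}

\paragraph{Step 1: The thresholds.}
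Let $D''=2/\sigma^2$ and $C=e^{-\lambda}:=c\kappa^2/\delta$. Define $\underline p<\tilde p<\overline p$ by
\begin{equation}\label{eq:thresholds}
\int_{\underline p}^{\overline p}D''(p)\dd p=e^\lambda,\qquad\int_{\underline p}^{\overline p}(p-\tilde p)D''(p)\dd p=0 .
\end{equation}
Because $\int D''$ diverges at both ends, the second equation defines a family of intervals that grows continuously from $\{\tilde p\}$ to $(0,1)$. The first equation selects exactly one of them. The thresholds are $\mathcal C^2$ in $\lambda$ by the implicit function theorem.

Let $\ell$ be the tangent to $D$ at $\underline p$. By \eqref{eq:thresholds}, the tangent at $\overline p$ is $\ell(p)+e^\lambda(p-\tilde p)$. Hence $D(p)\ge\ell(p)+e^\lambda(p-\tilde p)^+$, with equality exactly at the two thresholds. It\^o's formula and Fatou's lemma give $\E[D(p_\tau)]\le D(p_0)+\kappa^{-2}\E[\tau]$. So the objective, divided by $c\kappa^2$, satisfies
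\[
\E[e^\lambda(p_\tau-\tilde p)^+-\kappa^{-2}\tau]\le D(p_0)-\ell(p_0).
\]
If $p_0\in(\underline p,\overline p)$, the exit time from this interval attains the bound, and any time that attains it has $p_\tau\in\{\underline p,\overline p\}$. Otherwise, the same argument with the tangent at $p_0$ shows that stopping at once is optimal.

Let $L(\lambda,\cdot)$ be the affine function that agrees with $D$ at the thresholds. Put $S:=L-D$ on $[\underline p,\overline p]$ and $S:=0$ elsewhere. Then $T=\kappa^2S=(\delta/c)\,C\,S(\lambda,p_0)$. Define $\zeta$ and $y$ by \eqref{eq:zeta}, and note that $y=L_{\lambda\lambda}-L_\lambda$ is affine in $p$.

\paragraph{Step 2: An identity at each threshold.}
Differentiating \eqref{eq:thresholds} gives
\[
D''(\overline p)\,\dot{\overline p}=e^\lambda\frac{\tilde p-\underline p}{\overline p-\underline p}=D'(\overline p)-L_p,
\qquad
D''(\underline p)\,\dot{\underline p}=-e^\lambda\frac{\overline p-\tilde p}{\overline p-\underline p}=D'(\underline p)-L_p .
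\]
Let $\hat p$ be either threshold, and put $v:=\dd\hat p/\dd\lambda$, $\Delta:=D''(\hat p)$, and $\rho:=D'''(\hat p)/(3\Delta)$. We have $L(\lambda,\hat p)=D(\hat p)$ and $L_p=D'(\hat p)-\Delta v$. Differentiate the first identity twice and the second once. At $\hat p$,
\[
L_\lambda=\Delta v^2,\qquad L_{\lambda\lambda}+vL_{\lambda p}=\Delta(3\rho v^3+2v\dot v),\qquad L_{\lambda p}=\Delta(v-3\rho v^2-\dot v).
\]
Eliminating $\dot v$ yields
\[
L_{\lambda p}=\tfrac13\Delta v-\Delta\rho v^2-\frac{y(\hat p)}{3v}.
\]
Take $p\in(\underline p,\overline p)$ and $d:=\hat p-p$, which has the sign of $v$. With $G:=D(p)-D(\hat p)+D'(\hat p)d$, we have $L_\lambda(p)=\Delta v^2-dL_{\lambda p}$ and $S(p)=\Delta vd-G$. Therefore
\begin{equation}\label{eq:local}
\zeta(p)=\Delta(1+\rho d)v^2-\tfrac43\Delta vd+G+\frac d{3v}\,y(\hat p).
\end{equation}

\paragraph{Step 3: Concavity.}
The function $f:=(D'')^{-1/3}$ is positive and concave, with $f'(\hat p)=-\rho f(\hat p)$. So $0<f(\hat p-s)\le f(\hat p)(1+\rho s)$ for $s$ between $0$ and $d$. Hence $1+\rho d>0$ and
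\[
G=\int_0^d(d-s)D''(\hat p-s)\dd s\ge\Delta\int_0^d\frac{d-s}{(1+\rho s)^3}\dd s=\frac{\Delta d^2}{2(1+\rho d)} .
\]
By \eqref{eq:local} and the inequality of arithmetic and geometric means,
\[
\zeta(p)\ge\Big(\sqrt2-\frac43\Big)\Delta vd+\frac d{3v}\,y(\hat p).
\]
Since $\sqrt2>4/3$, the inequality $\zeta(p)\le0$ forces $y<0$ at both thresholds. As $y$ is affine, $y(p)<0$. This is \eqref{eq:key}. The prior lies strictly between the thresholds for $C$ in an interval $(0,\overline C)$, with $\overline C=\infty$ if and only if $p_0=\tilde p$. Lemma \ref{lem:calculus}(2) completes the proof. \qed

\section{Technical Lemmas}\label{app:technical}

\begin{lemma}\label{lem:calculus}
Let $V:(0,\infty)\to\R$ be bounded, convex, and non-increasing. Let $-S(C)$ be a subgradient at each $C$, and put $f(C):=CS(C)$.
\begin{enumerate}
\item[(1)] We have $V(C_1)-V(C_2)=\int_{C_1}^{C_2}f(C)\dd\ln C$, and $f$ tends to zero at $0$ and at $\infty$.
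\item[(2)] Suppose that $S$ is continuous, vanishes on $[\overline C,\infty)$, and on $(0,\overline C)$ is positive, $\mathcal C^2$, and satisfies \eqref{eq:key}. Then there is $C^*\in(0,\overline C)$ such that $f'>0$ on $(0,C^*)$, $f'<0$ on $(C^*,\overline C)$, and $f''<0$ on $(0,C^*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex function is the integral of its subgradients. Also, $0\le f(C)\le2[V(C/2)-V(C)]$, and $V$ has finite limits at $0$ and $\infty$. This gives (1).

In (2), $f$ tends to zero at both ends of $(0,\overline C)$, so it has an interior maximiser $C^*$. Condition \eqref{eq:key} says that $f''<0$ wherever $f'\ge0$. Thus $f'$ crosses zero strictly downwards at each of its zeros, and $C^*$ is the only one.
\end{proof}

\begin{lemma}\label{lem:elementary}
For all $\xi>0$, $\ \xi\coth\xi+4\sech^2\xi>2$.
\end{lemma}

\begin{proof}
If $\xi\le\ln3$, then $\xi\coth\xi\ge1$ and $\cosh\xi\le5/3<2$. If $\xi\ge\ln3$, then $\cosh\xi\le\frac59e^\xi$, and the expression exceeds $\xi+12e^{-2\xi}\ge(1+\ln24)/2>2$.
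\end{proof}

\paragraph{Standard Facts.}
Besides the weak and strong parabolic maximum principles and Hopf's lemma, we use the following.
\begin{enumerate}
\item[(F1)] Consider stopping a non-degenerate diffusion with smooth coefficients. Suppose the reward is continuous with an integrable supremum, the flow cost is smooth and bounded away from zero, and the value function is continuous. Then the first time at which value and reward coincide is the earliest optimal stopping time. Where they differ, the value is a smooth solution of the backward equation. See Peskir and Shiryaev (2006, Sections 2 and 7).

\item[(F2)] Let $f$ be a strong solution of $f_r-\frac12f_{xx}=a_1f_x+a_0f+F$ for $|x|<1$, continuous up to $x=\pm1$ and zero there. If $a_1$, $a_0$, and $F$ are bounded, then $f\in W^{2,1}_p$ for every $p<\infty$, locally in $r$ and up to $x=\pm1$. In particular, $f_x$ is H\"older continuous. If they have non-integer parabolic H\"older order $k$, then $f$ has order $k+2$. The norms of $f$ on $[r-1,r]$ are bounded in terms of $\sup|f|$ and the corresponding norms of $a_1$, $a_0$, and $F$ on $[r-2,r]$. See Ladyzhenskaya, Solonnikov, and Ural'tseva (1968, Chapter IV).

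\item[(F3)] The Dirichlet semigroup of $\frac12\partial_{xx}$ on $[-1,1]$, at time $s$, maps $L^\infty$ to $\mathcal C^1$ with norm at most a constant times $s^{-1/2}e^{-s}$. By Duhamel's formula, a bounded solution of $f_r-\frac12f_{xx}=F$ on $(-\infty,r]\times[-1,1]$ that vanishes at $x=\pm1$ therefore satisfies $\|f(r)\|_{\mathcal C^1}\le K\sup|F|$, with $K$ an absolute constant.
\end{enumerate}

\end{document}
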